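# Norms, non-vanishing and completeness of the Bethe states of the Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the determinant formula for the norm of the Bethe eigenstates of the one-dimensional Hubbard model, conjectured by Göhmann and Korepin in 1999, and we prove that these states are orthogonal. For the periodic chain with real $U\neq0$ and $2M\le N\le L$, every admissible solution of the Lieb–Wu equations is non-degenerate, is invariant under complex conjugation, and gives a non-zero eigenvector. For $U>0$, each allowed set of quantum numbers has exactly one real solution. Finally, we prove without the string hypothesis that the Bethe ansatz is complete for every length, every $U\neq 0$ and generic boundary twists.

## 1. Introduction

### 1.1 The model

Fix $L\ge1$, a coupling $U=4u\ne0$ and twists $\kappa_\uparrow,\kappa_\downarrow\in\mathbb C^\times$. The Hubbard Hamiltonian is
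$$H=-\sum_{x=1}^L\sum_{\sigma=\uparrow,\downarrow}\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+c^\dagger_{x+1,\sigma}c_{x\sigma}\big)+U\sum_{x=1}^L n_{x\uparrow}n_{x\downarrow},$$
with $c_{L+1,\sigma}=\kappa_\sigma c_{1\sigma}$ and $c^\dagger_{L+1,\sigma}=\kappa_\sigma^{-1}c^\dagger_{1\sigma}$. The *Hermitian case* is $u\in\mathbb R$, $|\kappa_\sigma|=1$. The periodic chain has $\kappa_\sigma=1$. We consider $N$ electrons, of which $M$ have spin down.

Let $t=(k_1,\dots,k_N;\lambda_1,\dots,\lambda_M)$, with $k_j\in\mathbb C/2\pi\mathbb Z$ and $\lambda_a\in\mathbb C$. Write $z_j=e^{ik_j}$ and $s_j=\sin k_j$. The Lieb–Wu equations [1] are $\Phi_p=1$ for all $p\in t$, where
$$\Phi_{k_j}=\frac{z_j^L}{\kappa_\uparrow}\prod_a\frac{\lambda_a-s_j+iu}{\lambda_a-s_j-iu},\qquad
\Phi_{\lambda_a}=\frac{\kappa_\uparrow}{\kappa_\downarrow}\prod_j\frac{\lambda_a-s_j-iu}{\lambda_a-s_j+iu}\prod_{b\ne a}\frac{\lambda_a-\lambda_b+2iu}{\lambda_a-\lambda_b-2iu}.\tag{1}$$

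We call $t$ *admissible* if the $k_j$ are distinct, the $\lambda_a$ are distinct, and no numerator or denominator in (1) vanishes. Solutions that differ by reordering the $k_j$ or the $\lambda_a$ count as equal. A solution is *isolated* if it is an isolated point of the complex solution set at fixed $L,u,\kappa_\sigma$.

A *word* is a sequence $w=((x_1,\sigma_1),\dots,(x_N,\sigma_N))$ in $\mathbb Z\times\{\uparrow,\downarrow\}$. It is a *configuration* if it is strictly increasing in lexicographic order, with $\uparrow$ before $\downarrow$. Let $y_1<\dots<y_M$ be the indices $j$ with $\sigma_j={\downarrow}$. The Bethe wave function [3, 4] is
$$\psi_w(t)=\sum_{P\in S_N}\sum_{\pi\in S_M}\operatorname{sgn}P\prod_j z_{Pj}^{x_j}\prod_{a<b}\frac{\lambda_{\pi a}-\lambda_{\pi b}-2iu}{\lambda_{\pi a}-\lambda_{\pi b}}
\prod_a\Bigg[\frac{2iu}{\lambda_{\pi a}-s_{Py_a}+iu}\prod_{j<y_a}\frac{\lambda_{\pi a}-s_{Pj}-iu}{\lambda_{\pi a}-s_{Pj}+iu}\Bigg].$$

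For any function $f$ put $f^\vee(t;u)=\overline{f(\bar t;\bar u)}$. In formulas, this replaces $i$ by $-i$. With sums over configurations in $[1,L]$, define
$$\Psi(t)=\sum_w\psi_w(t)\,c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_N\sigma_N}|0\rangle,\qquad
\langle t'|t\rangle=\sum_w\psi_w^\vee(t')\,\psi_w(t).$$
An admissible solution satisfies $H\Psi(t)=E(t)\Psi(t)$, where $E(t)=-2\sum_j\cos k_j$. This classical fact is reproved in Section 3. Finally, set
$$G_{pq}(t)=-i\,\frac{\partial\log\Phi_p}{\partial q}\quad(p,q\in t),\qquad
C(t)=(2u)^M\prod_{a<b}\Big(1+\frac{4u^2}{(\lambda_a-\lambda_b)^2}\Big).$$
Note that $C(t)\neq0$ for admissible $t$.

### 1.2 Results

**Theorem 1 (scalar products).** Let $u,\kappa_\uparrow,\kappa_\downarrow\in\mathbb C^\times$, and let $t,t'$ be admissible solutions with the same $N,M$. Then
$$\langle t|t\rangle=C(t)\det G(t),\qquad \langle t'|t\rangle=0\quad\text{if } t'\neq t.$$
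If $t$ is isolated, then $\Psi(t)\ne0$.

**Theorem 2 (the Göhmann–Korepin conjecture).** In the Hermitian case, the following are equivalent for an admissible solution $t$:

1. $\Psi(t)\ne0$;
2. $\det G(t)\ne0$;
3. $t$ is isolated.

If they hold, the sets $\{k_j\}$ and $\{\lambda_a\}$ are invariant under complex conjugation, and
$$\|\Psi(t)\|^2=(-1)^{M'}C(t)\det G(t),\tag{2}$$
where $M'$ is the number of conjugate pairs of non-real $k_j$.

Formula (2) is the conjecture of [4]. The squared norm there is $N!\,\|\Psi\|^2$, and the Hessian determinant there, multiplied by $\prod_j\cos k_j$, is $\det G$.

**Theorem 3 (every admissible solution gives a state).** If $\kappa_\uparrow=\kappa_\downarrow$ and $2M\le N\le L$, every admissible solution is isolated. In particular, for the periodic chain with real $U\ne0$, all conclusions of Theorem 2 hold for every admissible solution in this range.

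For $u>0$ put $\theta_n(x)=2\arctan\frac{x}{nu}$. The logarithmic form of the periodic equations is
$$Lk_j-\sum_a\theta_1(\lambda_a-s_j)=2\pi I_j,\qquad
\sum_j\theta_1(\lambda_a-s_j)-\sum_b\theta_2(\lambda_a-\lambda_b)=2\pi J_a.\tag{3}$$

**Theorem 4 (real solutions).** Let $U>0$ and $2M\le N\le L$. Let $I_j\in\mathbb Z+\frac M2$ be distinct modulo $L$. Let $J_a\in\mathbb Z+\frac{N-M-1}2$ be distinct, with $|J_a|\le\frac{N-M-1}{2}$. Then (3) has exactly one solution in $\mathbb R^{N+M}$. It is real-analytic in $U\in(0,\infty)$, and its Bethe vector never vanishes.

**Theorem 5 (completeness).** Fix $L$, any $u\in\mathbb C^\times$, and any ratio $\eta=\kappa_\downarrow/\kappa_\uparrow\ne1$. For all but finitely many $\kappa_\uparrow$, each sector $(N,M)$ has exactly $\binom LM\binom L{N-M}$ isolated admissible solutions. Their Bethe vectors form a basis of the sector, which is orthogonal in the Hermitian case.

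Consequently, in every Hermitian case, including the periodic one, $H$ has an orthonormal eigenbasis consisting of limits of normalized Bethe vectors. For the exactly periodic chain we prove completeness only in this limiting sense. We do not classify the infinite or non-admissible solutions that arise in the limit.

### 1.3 Previous results

**Norms.** Gaudin's hypothesis states that the squared norm of a Bethe vector is proportional to the Jacobian of the Bethe equations. It was proved by:

- Korepin for $\mathfrak{gl}(2)$ [5];
- Reshetikhin for $\mathfrak{gl}(3)$ [7];
- Tarasov and Varchenko for $\mathfrak{gl}(n)$ [8];
- Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov for $\mathfrak{gl}(m|n)$ [9];
- Liashyk, Pakuliak and Ragoucy for $\mathfrak o_{2n+1}$ [10];
- van Diejen for the $q$-boson model [11].

None of these results covers the Hubbard chain. Göhmann [12] obtained the Lieb–Wu equations from the $\mathfrak{gl}(1|2)$ generalized model, but without a corresponding representation for the Hubbard model. Göhmann and Korepin [4] checked (2) for $M=0$, for $M=1$ with $N=2,3$, for $U\to\infty$, and to leading order in $L$. We know of no later proof.

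**Real solutions.** Lieb and Wu [2] left open the steps needed to show that their solution is the ground state of a finite ring. For the ground-state quantum numbers, with $N$ even and $M$ odd, Goldbaum [13] obtained a real solution with the ground-state energy. He showed that its wave function is non-zero for all but finitely many $U>0$, and for all $U>0$ if $L\ge N+M$. Theorem 4 removes the exceptional couplings at every filling, adds uniqueness, and covers excited states.

**Completeness.** The count of Essler, Korepin and Schoutens [14] assumes the string hypothesis. Exact enumerations are available for $M=1$ [15]. For the infinite lattice, an integral formula for the propagator was obtained in [16].

### 1.4 Method

We use the generalized model and the recursion of [5, 9], written in a shuffle algebra of Feigin–Odesskii type. The main new step is to construct the "highest coefficient" of the Hubbard chain from the scalar product on a half-line. Conservation of momentum and conservation of energy give two recursions for this scalar product, and together they locate its poles.

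The use of a multidimensional residue to prove non-vanishing follows an idea of Varchenko for the Gaudin model [18]. Deducing completeness from a norm formula and an asymptotic count follows Tarasov and Varchenko [17].

## 2. An abstract Gaudin formula

In this section each variable has one of finitely many colours. It ranges over $\mathbb C$ or $\mathbb C/2\pi\mathbb Z$, according to its colour. For each ordered pair of colours, fix non-zero meromorphic functions $\zeta(p,q)$ and $\zeta^\vee(p,q)$ such that
$$\omega(p,q):=\zeta(p,q)\zeta^\vee(p,q)=\omega(q,p).$$
A finite set $t$ of coloured points is *admissible* if $\zeta,\zeta^\vee$ are holomorphic and non-zero at each pair of distinct elements. Its *degree* lists the number of elements of each colour. A set in an argument of $\zeta$, $\zeta^\vee$ or $\alpha$ below means a product over that set.

Let $\mathcal S$ consist of meromorphic functions $A(t|t')$ of two sets of equal degree, one function for each degree. Define
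$$(A*B)(t|t')=\sum\zeta(t_1,t_2)\,\zeta^\vee(t_1',t_2')\,A(t_1|t_1')\,B(t_2|t_2').\tag{4}$$
The sum runs over $t=t_1\sqcup t_2$ and $t'=t'_1\sqcup t'_2$ with $\deg t_1=\deg t'_1$. This product is associative, and elements with constant term $1$ are invertible. The following multiplication operators are commuting automorphisms:
$$\tau_\alpha=\frac{\alpha(t)}{\alpha(t')},\qquad r_p=\zeta(t,p)\zeta^\vee(t',p),\qquad l_p=\zeta(p,t)\zeta^\vee(p,t').$$
Here $\alpha$ is a function of one coloured variable. When working near a given pair $(t|t')$, we require $\alpha$ to be defined, holomorphic and non-zero only near the points of $t\cup t'$.

Say that $A$ has *diagonal poles* if, on pairs of admissible sets, its only singularities are simple poles along $p=p'$, where $p\in t$ and $p'\in t'$ have the same colour. Products, and inverses of elements with constant term $1$, preserve this property. Put
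$$(\operatorname{Res}_pA)(t|t')=\lim_{x\to p}(x-p)\,A(t\cup x\,|\,t'\cup p).$$
A term of (4) has this pole only when $x$ and $p$ are in the same factor. Hence
$$\operatorname{Res}_p(A*B)=r_pA*\operatorname{Res}_pB+\operatorname{Res}_pA*l_pB.\tag{5}$$

**Definition.** A *highest coefficient* is an element $K\in\mathcal S$ with constant term $1$ and diagonal poles, such that
$$\operatorname{Res}_pK=i\gamma_p\,r_pK,$$
where $\gamma_p\ne0$ depends only on the colour of $p$.

This is the form of the residue relation in [9, Proposition 3.1]. Applying (5) to $K*K^{-1}=1$ gives
$$\operatorname{Res}_pK^{-1}=-i\gamma_p\,l_pK^{-1}.\tag{6}$$

Define
$$S_\alpha=K*\tau_\alpha K^{-1},\qquad \Phi_p=\alpha(p)\prod_{q\in t\setminus p}\frac{\zeta(q,p)}{\zeta(p,q)},\qquad G_{pq}=-i\,\partial_q\log\Phi_p .$$
Call an admissible set $t$ *on-shell* if all $\Phi_p=1$. Multiplying these equations over $p\in t_2$ gives
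$$\alpha(t_2)\,\zeta(t_1,t_2)=\zeta(t_2,t_1)\qquad\text{whenever } t=t_1\sqcup t_2.\tag{7}$$

**Proposition 6.** Let $K$ be a highest coefficient.

(a) $S_\alpha$ is holomorphic near every pair of admissible sets.

(b) If $t,t'$ are on-shell, then $S_\alpha(t|t')=0$ for $t\ne t'$, and
$$S_\alpha(t|t)=\Omega(t)\det G(t),\qquad \Omega(t)=\prod_{p\in t}\gamma_p\prod_{\{p,q\}\subset t,\ p\neq q}\omega(p,q).$$

(c) If $t$ is an isolated on-shell set, then $S_\alpha(t|\,\cdot\,)$ is not identically zero near $t$.

*Proof.* (a) $S_\alpha$ has diagonal poles. By (5) and (6), its residues are
$$-i\gamma_p\,r_pK*\tau_\alpha l_pK^{-1}+i\gamma_p\,r_pK*l_p\tau_\alpha K^{-1}=0.$$

(b) *Step 1: disjoint sets.* Let $t,t'$ be non-empty, disjoint and on-shell. By (7) and the symmetry of $\omega$,
$$\zeta(t_1,t_2)\zeta^\vee(t'_1,t'_2)\frac{\alpha(t_2)}{\alpha(t'_2)}=\zeta(t_2,t_1)\zeta^\vee(t'_2,t'_1).$$
Every term of the sum defining $S_\alpha$ is finite. Therefore $S_\alpha(t|t')=(K^{-1}*K)(t|t')=0$.

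*Step 2: dependence on $\alpha$.* Let $p\in t$. Suppose that $\beta$ agrees with $\alpha$ near all other points of $t\cup t'$, and that $\beta(p)=\alpha(p)$. Put
$$\delta=-i\,\frac{\alpha'(p)-\beta'(p)}{\alpha(p)},\qquad \alpha^p(q)=\alpha(q)\frac{\zeta(p,q)}{\zeta(q,p)}.$$
We claim that
$$S_\alpha(t|t')-S_\beta(t|t')=\begin{cases}0,&p\notin t',\\ \gamma_p\,\delta\,(r_pS_{\alpha^p})(t\setminus p\,|\,t'\setminus p),&p\in t'.\end{cases}\tag{8}$$
The claim does not use the on-shell conditions, so by (a) we may take the other variables generic.

If $p\notin t'$, the two sums agree term by term. If $p\in t'$, replace $p$ in $t$ by $x$ and let $x\to p$. Only terms with $x\in t_2$ differ, and they carry the factor
$$\alpha(x)-\beta(x)=i\delta\,\alpha(p)(x-p)+O((x-p)^2).$$
In the limit only those with $p\in t_2'$ survive. By (6), they sum to $\gamma_p\delta\; r_pK*\tau_\alpha l_pK^{-1}$. Since $\tau_\alpha l_p=r_p\tau_{\alpha^p}$, this proves (8).

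*Step 3: induction on $|t|$.* The empty case is trivial. For $p\in t\cap t'$, the sets $t\setminus p$ and $t'\setminus p$ are on-shell for $\alpha^p$. The matrix $G$ of $t\setminus p$ for $\alpha^p$ is $G(t)$ with row and column $p$ deleted.

By induction, the right side of (8) is therefore $0$ if $t\neq t'$. If $t=t'$, it is $\delta\,\Omega(t)$ times the $(p,p)$ minor of $G(t)$. This is exactly the change in $\Omega(t)\det G(t)$, because replacing $\beta$ by $\alpha$ adds $\delta$ to $G_{pp}$ and changes no other entry.

So it suffices to prove (b) for one convenient $\beta$ having the same values as $\alpha$ on $t$. Keep $\beta=\alpha$ near $t'\setminus t$, and near each $p\in t$ define
$$\beta(p+\varepsilon)=\prod_{q\in t\setminus p}\frac{\zeta(p+\varepsilon,q+\varepsilon)}{\zeta(q+\varepsilon,p+\varepsilon)}.$$
Then $\beta(p)=\alpha(p)$, and the translate $t+\varepsilon$ is on-shell for $\beta$ for all small $\varepsilon$. For small $\varepsilon\ne0$ it is disjoint from $t'$. Step 1 and continuity give $S_\beta(t|t')=0$. The matrix $G(t)$ for $\beta$ annihilates $(1,\dots,1)^T$, so its determinant also vanishes. This proves (b).

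(c) Let $n=|t|$. Near $t$ put $F_p=-i\log\Phi_p$, with $F(t)=0$. Since $t$ is an isolated zero, $F$ is a finite, open holomorphic map germ to $\mathbb C^n$. For small $\varepsilon\in\mathbb C^n$, put $\alpha_\varepsilon=\alpha e^{-i\varepsilon_p}$ near each $p\in t$. The points of $F^{-1}(\varepsilon)$ are on-shell for $\alpha_\varepsilon$, and the matrix function $G$ is unchanged.

Let $\Gamma=\{|F_p|=\rho\text{ for all }p\}$ be the residue cycle at $t$, with $\rho$ small. Take a regular value $\varepsilon$ with all $|\varepsilon_p|<\rho$, and a point $t_\varepsilon\in F^{-1}(\varepsilon)$. The residue formula [20, §5.1] and (b) give
$$\frac1{(2\pi i)^n}\int_\Gamma\frac{S_{\alpha_\varepsilon}(t_\varepsilon|x)\,d^nx}{\prod_p(F_p(x)-\varepsilon_p)}
=\sum_{F(x)=\varepsilon}\frac{S_{\alpha_\varepsilon}(t_\varepsilon|x)}{\det G(x)}=\Omega(t_\varepsilon).$$

The function $S_{\alpha_\varepsilon}$ is a Laurent polynomial in the $e^{i\varepsilon_p}$. By (a) it is holomorphic on a fixed neighbourhood of $(t|t)$ for every $\varepsilon$, so its coefficients are holomorphic there. We may therefore let $\varepsilon\to0$ through regular values. Then $t_\varepsilon\to t$, and the residue of $S_\alpha(t|x)\,d^nx/\prod_pF_p(x)$ equals $\Omega(t)\ne0$. ∎

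## 3. The Hubbard wave function as a product

Take two colours, $k$ and $\lambda$, with
$$\zeta(k,k')=\frac1{e^{ik'}-e^{ik}},\quad
\zeta(k,\lambda)=\frac{\lambda-\sin k-iu}{\lambda-\sin k+iu},\quad
\zeta(\lambda,k)=1,\quad
\zeta(\lambda,\lambda')=\frac{\lambda-\lambda'-2iu}{\lambda-\lambda'}.$$
Define $\zeta^\vee$ as in Section 1.1. Then $\omega$ is symmetric, and the two notions of admissibility agree. The functions $\Phi_p$ of Section 2 become (1) for
$$\alpha(k)=(-1)^{N-1}\kappa_\uparrow^{-1}e^{ikL},\qquad\alpha(\lambda)=\kappa_\uparrow/\kappa_\downarrow.\tag{9}$$

For functions of a single set, use the associative product
$$(ab)(t)=\sum_{t=t_1\sqcup t_2}\zeta(t_1,t_2)\,a(t_1)\,b(t_2).$$
Define elements of degrees $(1,0)$ and $(1,1)$ by
$$e_{x\uparrow}=e^{ikx},\qquad e_{x\downarrow}=e^{ikx}\,\frac{2iu}{\lambda-\sin k+iu}.$$
For a word $w$, put $e_w=e_{x_1\sigma_1}\cdots e_{x_N\sigma_N}$. Expanding the product gives
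$$\psi_w(t)=\Delta(t)\,e_w(t),\qquad\Delta(t)=\prod_{i<j}(z_j-z_i).\tag{10}$$

**Lemma 7.** With $\{a,b\}=ab+ba$,
$$\{e_{x\sigma},e_{x\sigma'}\}=0,\qquad
\{e_{x+1,\uparrow},e_{x\downarrow}\}+\{e_{x\uparrow},e_{x-1,\downarrow}\}+U\,e_{x\uparrow}e_{x\downarrow}=0.$$

*Proof.* Put $D=2iu/[(z_2-z_1)(\lambda-s_1+iu)(\lambda-s_2+iu)]$. Direct expansion gives
$$\{e_{x\uparrow},e_{y\downarrow}\}=-2iuD\,(z_1^xz_2^y-z_2^xz_1^y),\qquad e_{x\uparrow}e_{x\downarrow}=D\,(z_1z_2)^x(s_2-s_1).$$
Since $z-z^{-1}=2is$, these give the second relation, and the first for $\sigma\ne\sigma'$.

We have $e_{x\uparrow}e_{x\uparrow}=0$ because $\zeta(k,k')$ is antisymmetric. In $e_{x\downarrow}e_{x\downarrow}$, summing over the two orders of $k_1,k_2$ leaves a factor symmetric in $\lambda_1,\lambda_2$ times $(\lambda_1-\lambda_2+2iu)\zeta(\lambda_1,\lambda_2)$. The latter is odd in $\lambda_1-\lambda_2$, so the sum over the two orders of $\lambda_1,\lambda_2$ vanishes. ∎

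Let $f$ be the antisymmetric function of words that equals $e_w(t)$ on configurations. By the first relation of Lemma 7,
$$f(w)=e_w(t)\qquad\text{whenever }x_1\le\dots\le x_N.\tag{11}$$
For every admissible $t$, on-shell or not, $f$ solves the Schrödinger equation on $\mathbb Z$:
$$-\sum_j\big[f(\dots x_j+1\dots)+f(\dots x_j-1\dots)\big]+U\sum_{i<j}\delta_{x_ix_j}f=E(t)f.\tag{12}$$

By antisymmetry it suffices to check (12) on configurations. Multiplication by $E$ is a derivation of the product, and it sends $e_{x\sigma}$ to $-e_{x+1,\sigma}-e_{x-1,\sigma}$. By (11), the hopping terms on the two sides agree except for two moves at each doubly occupied site: the up spin moving right and the down spin moving left. The difference at such a site, including the interaction, is the second relation of Lemma 7 multiplied on both sides by the remaining letters. So it vanishes.

Now let $t$ be on-shell and let $w$ be a configuration of $N-1$ electrons in $[1,L]$. By (7) and (9),
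$$(e_w\,e_{x+L,\sigma})(t)=(-1)^{N-1}\kappa_\sigma\,(e_{x\sigma}\,e_w)(t).$$
For $x=0,1$, equation (11) turns this into $f((x+L,\sigma),w)=\kappa_\sigma f((x,\sigma),w)$. Together with (12), this proves $H\Psi(t)=E(t)\Psi(t)$.

## 4. The highest coefficient of the Hubbard chain

### 4.1 The half-line

For words $w,w'$ of equal degree, let $[w|w']=e_w(t)\,e^\vee_{w'}(t')\in\mathcal S$. The product (4) concatenates words:
$$[w_1|w_1']*[w_2|w_2']=[w_1w_2|w_1'w_2'].$$
For an interval $I\subset\mathbb Z$, let $S^I=\sum_w[w|w]$, summed over all configurations in $I$, including the empty one.

Translation by one site acts as the automorphism
$$\tau=\exp\Big(i\sum_j k_j-i\sum_j k'_j\Big).$$
Put $g=S^{\{1\}}$ and $Z=S^{[1,\infty)}$. The series for $Z$ converges absolutely when $\operatorname{Im}k_i>\operatorname{Im}k'_j$ for all $i,j$. The parts of $g$ and $Z$ with $N=0$ both equal $1$. Splitting the half-line gives
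$$Z=g*\tau Z,\qquad Z=S^{[1,L]}*\tau^LZ.\tag{13}$$
The first identity expresses $(1-\tau)Z$ through components with smaller $N$. It therefore continues $Z$ meromorphically.

For a second recursion, multiply (12) by $f^\vee$ evaluated at $t'$, subtract $f$ times the equation for $f^\vee$, and sum over all words in $[1,\infty)$. The interaction cancels, and the hopping terms telescope to boundary terms. Using (11), we obtain
$$\big(E(t)-E(t')\big)Z=J*Z,\qquad
J=\sum_\sigma\Big(\big[(1,\sigma)\big|(0,\sigma)\big]-\big[(0,\sigma)\big|(1,\sigma)\big]\Big).\tag{14}$$
Both $g$ and $J$ are holomorphic on admissible pairs, and $J$ has only components with $N=1$.

Define $R_k\in\mathcal S$ to have constant term $1$, component
$$R_k(\lambda|\mu)=\frac{4u^2}{(\lambda-\sin k+iu)(\mu-\sin k-iu)}$$
in degree $(0,1)$, and no other components.

**Lemma 8.** On admissible pairs, the only singularities of $Z$ are simple poles at $k_i=k'_j$. Moreover,
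$$\operatorname{Res}_kZ=i\,r_kZ*R_k.$$

*Proof.* We use induction on $N$. For $N=1$, equation (13) gives $Z=g/(1-e^{i(k-k')})$, which has the stated poles.

Let $N\ge2$ and $\Pi=\prod_{i,j}(z_i-z'_j)$. By (13), (14) and induction, both $(1-\tau)\Pi Z$ and $(E(t)-E(t'))\Pi Z$ are holomorphic. The hypersurface $\tau=1$ is smooth and connected. The function $E(t)-E(t')$ does not vanish identically on it, as one sees by varying $k_1-k_2$. So $\Pi Z$ is holomorphic outside an analytic set of codimension two, and hence holomorphic on all admissible pairs.

Put $X=\operatorname{Res}_kZ$. By (5) and (13), $X=r_kg*\tau X$. This equation determines $X$ recursively from its part with $N=0$. By the formula for $N=1$ above, that part is $iR_k$. Since $\tau R_k=R_k$, the element $i\,r_kZ*R_k$ solves the same equation and has the same part with $N=0$. ∎

### 4.2 The spin factor

Let $Y\in\mathcal S$ be supported in degrees $(0,M)$ and given by Izergin's determinant:
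$$Y(\lambda|\mu)=\frac{\prod_{a,b}(\lambda_a-\mu_b-2iu)}{\prod_{a<b}(\lambda_a-\lambda_b)(\mu_b-\mu_a)}\,
\det_{a,b}\frac{2iu}{(\lambda_a-\mu_b)(\lambda_a-\mu_b-2iu)}.$$
Its constant term is $1$. Expanding the determinant shows that $Y$ has diagonal poles and
$$\operatorname{Res}_\lambda Y=2iu\,r_\lambda Y.\tag{15}$$

We use the Izergin–Korepin sum formula [5, 6], which is the $\mathfrak{gl}(2)$ case of the formula in [9, §3.2]. In our notation it reads as follows. Let $T(\lambda)$ be a monodromy matrix for the $R$-matrix $1-2iu\,\mathsf P/(\lambda-\mu)$, where $\mathsf P$ is the permutation operator. Let $T_{11}$ and $T_{22}$ have vacuum eigenvalues $\beta(\lambda)$ and $1$. Put $Y'(\lambda|\mu)=Y(\mu|\lambda)$. Then
$$\frac{(-1)^M}{\prod_b\beta(\mu_b)}\,\langle0|\prod_{b=1}^MT_{21}(\mu_b)\prod_{a=1}^MT_{12}(\lambda_a)|0\rangle=(Y*\tau_\beta Y')(\lambda|\mu).$$

We need two cases. First, $T=1$ gives $Y'=Y^{-1}$. Second, take the one-site matrix $T(\lambda)=1-2iu\,\mathsf P/(\lambda-\sin k+iu)$. Then $\beta=\zeta(k,\cdot)$, and the left side is $R_k$. Hence $R_k=Y*l_kY^{-1}$, that is,
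$$R_k*l_kY=Y.\tag{16}$$

**Proposition 9.** The element $K=Z*Y$ is a highest coefficient with $\gamma_k=1$ and $\gamma_\lambda=2u$. For $\alpha$ as in (9),
$$\langle t'|t\rangle=\Delta(t)\Delta^\vee(t')\,S_\alpha(t|t').$$

*Proof.* Both factors have diagonal poles. Since $Z$ has no pole at $\lambda=\lambda'$, equations (5) and (15) give
$$\operatorname{Res}_\lambda K=r_\lambda Z*\operatorname{Res}_\lambda Y=2iu\,r_\lambda K.$$
By Lemma 8, equation (16) and $r_kY=Y$,
$$\operatorname{Res}_kK=i\,r_kZ*R_k*l_kY=i\,r_kZ*Y=i\,r_kK.$$
The constant factors in (9) cancel in $\tau_\alpha$, so $\tau_\alpha=\tau^L$. Since $\tau Y=Y$, equation (13) gives
$$S_\alpha=Z*\tau^LZ^{-1}=S^{[1,L]}.$$
Now apply (10). ∎

### 4.3 Proof of Theorems 1 and 2

We have $\Delta(t)\Delta^\vee(t)\Omega(t)=C(t)$. So Propositions 6(b) and 9 give the scalar products in Theorem 1. If $\Psi(t)=0$, then $\langle t'|t\rangle=0$ for all admissible $t'$. By Proposition 6(c), $t$ is then not isolated. This proves Theorem 1.

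In the Hermitian case, $\bar t$ is also an admissible solution, and $\|\Psi(t)\|^2=\langle\bar t|t\rangle$. If $\Psi(t)\neq0$, orthogonality forces $\bar t$ to be a reordering of $t$. The function $\psi^\vee_w$ is symmetric in the $\lambda_a$ and antisymmetric in the $k_j$, so this reordering contributes $(-1)^{M'}$. This gives (2), and hence $\det G(t)\ne0$.

If $\det G(t)\ne0$, then $t$ is isolated by the inverse function theorem. If $t$ is isolated, then $\Psi(t)\ne0$ by Theorem 1. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Let $\kappa_\uparrow=\kappa_\downarrow=\kappa$ and $2M\le N\le L$. In the coordinates $(z,\lambda)$, the admissible solutions form a quasi-affine variety. If one of its points is not isolated, it contains an irreducible curve. Let $\mathcal X$ be the smooth projective model of that curve, so that the $z_j$ and $\lambda_a$ are meromorphic functions on $\mathcal X$. We derive a contradiction.

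**Step 1: a function without zeros.** Put
$$W=\frac{\prod_{a,j}\big((\lambda_a-s_j)^2+u^2\big)}{\prod_{a<b}\big((\lambda_a-\lambda_b)^2+4u^2\big)^2}.$$
By admissibility, $W$ is a non-zero meromorphic function on $\mathcal X$. The identity $x\,d\log\frac{x-ib}{x+ib}=ib\,d\log(x^2+b^2)$ gives
$$0=\sum_js_j\,d\log\Phi_{k_j}+\sum_a\lambda_a\,d\log\Phi_{\lambda_a}=\frac{iL}2\,dE+iu\,d\log W .$$
The form $dE$ has no residues, so $W$ has no zeros or poles on $\mathcal X$.

**Step 2: clusters.** Some $s_j$ or $\lambda_a$ is non-constant, so it has a pole at a point $P\in\mathcal X$. All limits below are taken at $P$. Let $v(f)$ be the order of the pole of $f$ at $P$, counted negatively at a zero.

Partition the list of all $s_j$ and $\lambda_a$ into *clusters*, putting two members together when their difference is bounded. The bounded members form cluster $0$, which may be empty; put $\Lambda_0=0$. Call the other clusters *large*. At least one large cluster exists.

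In each large cluster $c$ choose a member $\Lambda_c$, and put $d_c=v(\Lambda_c)>0$. Let cluster $c$ contain $n_c$ of the $s_j$ and $m_c$ of the $\lambda_a$. For its members, put
$$y_j=\lim(s_j-\Lambda_c),\qquad \hat y_a=\lim(\lambda_a-\Lambda_c).$$

Let $Q(x)=\prod_a(x-\lambda_a)$. By (1), the $z_j$ are distinct solutions of
$$z^LQ(s-iu)=\kappa\,Q(s+iu),\qquad s=\frac{z-z^{-1}}{2i}.$$
Fix a large cluster $c$, and put $s=\Lambda_c+y$ with $y$ in a large fixed disc. There are two branches of $z$, both holomorphic in $y$. One tends uniformly to $\infty$ and the other to $0$.

Divide the equation by $\prod_{a\notin c}(\Lambda_c-\lambda_a)$, and on the first branch also by $z^L$. On the two branches it then tends respectively to
$$\prod_{a\in c}(y-iu-\hat y_a)=0,\qquad\prod_{a\in c}(y+iu-\hat y_a)=0 .$$
By Hurwitz's theorem, each branch has exactly $m_c$ roots in the disc, counted with multiplicity. Hence $n_c\le2m_c$.

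If equality holds, all these roots occur among the $z_j$. We have $v(z_j)=d_c$ on the first branch and $v(z_j)=-d_c$ on the second, so in that case
$$\sum_{j\in c}y_j\,v(z_j)=2iu\,m_cd_c.\tag{17}$$

**Step 3: $n_c=2m_c$ for every large cluster.** As in [19], consider
$$\phi(x)=\frac{\prod_j(x-s_j)}{Q(x+iu)\,Q(x-iu)}.$$
Its poles $\lambda_a\pm iu$ are simple. The equation $\Phi_{\lambda_a}=1$ says that the residues at $\lambda_a+iu$ and $\lambda_a-iu$ sum to zero.

Suppose some large cluster has $n_c<2m_c$. Choose such a cluster with maximal $d_c$, and call its chosen member $\Lambda$. Clusters that grow faster than $\Lambda$ have $n_c=2m_c$. After multiplication by a factor independent of $x$, the function $\phi(\Lambda x)$ therefore tends to
$$\phi_0(x)=\frac{x^r}{\prod_{l=1}^h(x-\xi_l)^{b_l}},\qquad r-\sum_l b_l=N-2M\ge0 .$$
Here $h\ge1$, each $b_l\ge1$, and the $\xi_l$ are distinct and non-zero. The convergence is locally uniform outside a finite set.

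The two poles $(\lambda_a\pm iu)/\Lambda$ have the same limit. So, sufficiently near $P$, the integral of $\phi(\Lambda x)$ around a small circle centred at $\xi_l$ vanishes. Thus $\phi_0$ has no residues, and it has a rational primitive vanishing at $0$.

Counting its poles, including the one at infinity, this primitive has degree
$$\sum_l(b_l-1)+\Big(r-\sum_l b_l+1\Big)=r+1-h\le r .$$
But it has a zero of order $r+1$ at $0$, which is impossible.

**Step 4: the order of $W$.** Write $W=W_{\rm in}W_{\rm out}$, where $W_{\rm in}$ contains the factors for pairs in the same cluster. Put
$$A^\pm_{aj}=v(\lambda_a-s_j\pm iu),\qquad B^\pm_{ab}=v(\lambda_a-\lambda_b\pm2iu).$$
The identity $\sum_j y_jv(\Phi_{k_j})+\sum_a\hat y_av(\Phi_{\lambda_a})=0$ reads
$$L\sum_jy_jv(z_j)+\sum_{a,j}(\hat y_a-y_j)(A^-_{aj}-A^+_{aj})+\sum_{a<b}(\hat y_a-\hat y_b)(B^+_{ab}-B^-_{ab})=0.$$

Pairs in different clusters contribute nothing, since $A^+=A^-$ and $B^+=B^-$ for them. Within a cluster, $A^\pm_{aj}\ne0$ forces $\hat y_a-y_j=\mp iu$, and $B^\pm_{ab}\ne0$ forces $\hat y_a-\hat y_b=\mp2iu$. So the last two sums add up to $iu\,v(W_{\rm in})$. In cluster $0$ we have $v(z_j)=0$. With (17), this gives
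$$v(W_{\rm in})=-2L\sum_{c\ne0}m_cd_c .$$

An unordered pair of distinct clusters $c,c'$ contributes
$$(2m_cn_{c'}+2m_{c'}n_c-4m_cm_{c'})\,v(\Lambda_c-\Lambda_{c'})$$
to $v(W_{\rm out})$. By Step 3, this equals $2m_cn_0d_c$ if $c'=0$. It is at most $4m_cm_{c'}(d_c+d_{c'})$ if both clusters are large. Since $N=n_0+2\sum_{c\neq0}m_c$, we get
$$v(W_{\rm out})\le2\sum_{c\ne0}m_cd_c\,(N-2m_c).$$

Every large cluster has $m_c\ge1$, and $N\le L$. Therefore
$$v(W)\le2\sum_{c\ne0}m_cd_c\,(N-L-2m_c)<0 .$$
So $W$ vanishes at $P$, contradicting Step 1. ∎

## 6. Proof of Theorem 4

Let $F:\mathbb R^{N+M}\to\mathbb R^{N+M}$ be the difference of the two sides of (3). Its Jacobian matrix is $G$.

**The degree of $F$ is $1$.** Multiply the sum in the first equation, and the $\theta_2$-sum in the second, by a parameter $h\in[0,1]$. We show that the zeros are bounded uniformly in $h$. The $k_j$ are bounded because $|\theta_1|<\pi$.

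Suppose that along a sequence of zeros exactly $r\ge1$ of the $\lambda_a$ tend to $+\infty$, the others are bounded above, and $h$ converges. Add the equations for these $r$ variables. Their mutual terms cancel, and the limit is
$$\pi rN-h\pi r(M-r)=2\pi\sum J_a\le\pi r(N-M-1),$$
where the sum is over the $r$ chosen indices. This is false. Escape to $-\infty$ is excluded in the same way.

At $h=0$ we have $k_j=2\pi I_j/L$. Each $\lambda_a$ is then the unique solution of $\sum_j\theta_1(\lambda-s_j)=2\pi J_a$, which exists because $|2\pi J_a|<N\pi$. The Jacobian there is triangular with positive diagonal. So the Brouwer degree of $F$ on a large ball is $1$.

**Every zero has positive Jacobian.** Since
$$\frac{x-inu}{x+inu}=-e^{i\theta_n(x)},$$
a zero of $F$ solves (1) with $\kappa_\sigma=1$. If $k_i\equiv k_j\pmod{2\pi}$, then $I_i\equiv I_j\pmod L$. If $\lambda_a=\lambda_b$, then $J_a=J_b$. So the roots are distinct, and being real they are admissible. By Theorems 3 and 2,
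$$\det G=\|\Psi\|^2/C>0 .$$

Each zero thus contributes $+1$ to the degree, so there is exactly one. Its Bethe vector is non-zero, and the implicit function theorem gives analyticity in $U$. ∎

## 7. Proof of Theorem 5

There are finitely many sectors, so it suffices to treat one. Its dimension is $\mathcal D=\binom LM\binom L{N-M}$. Put
$$\kappa_\uparrow=\varepsilon^{-L},\qquad z_j=\xi_j/\varepsilon,\qquad\lambda_a=s_a+\nu_a\quad(1\le a\le M).$$
Where the $\xi_j$ are distinct and non-zero, the differences $\lambda_a-s_j$ for $j\ne a$ and $\lambda_a-\lambda_b$ for $b\ne a$ have simple poles at $\varepsilon=0$. So for $\nu_a\neq\pm iu$, the functions (1) are holomorphic in $(\xi,\nu,\varepsilon)$ at $\varepsilon=0$. There the equations become
$$\xi_j^L=1\quad(j>M),\qquad \xi_a^L\,\frac{\nu_a+iu}{\nu_a-iu}=1,\qquad\frac{\nu_a-iu}{\nu_a+iu}=\eta\quad(a\le M).$$

Choose $M$ distinct $L$-th roots of $\eta$ for $\xi_1,\dots,\xi_M$. Choose $N-M$ distinct $L$-th roots of $1$ for the other $\xi_j$, and put $\nu_a=iu(1+\eta)/(1-\eta)$. Since $\eta\ne0,1$, all the $\xi_j$ are distinct and $\nu_a\ne\pm iu$. Each of these $\mathcal D$ choices is a non-degenerate solution.

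By the implicit function theorem, for every small $\varepsilon\ne0$ there are $\mathcal D$ distinct admissible solutions of (1) with $\det G\neq0$. The set of $\kappa_\uparrow\in\mathbb C^\times$ for which $\mathcal D$ such solutions exist is constructible, by Chevalley's theorem. It is infinite, so its complement is finite.

For $\kappa_\uparrow$ in this set, Theorem 1 shows that the matrix $\langle t'|t\rangle$ of these solutions is diagonal and invertible. Hence the vectors $\Psi(t)$ form a basis, and so do the covectors $(\psi^\vee_w(t))_w$.

The Bethe vector of any further admissible solution is annihilated by all these covectors, so it is zero. By Theorem 1, such a solution is not isolated. In the Hermitian case the $\mathcal D$ solutions are self-conjugate by Theorem 2, so Theorem 1 shows that the basis is orthogonal. ∎

The unimodular twists covered by Theorem 5 are dense among all unimodular twists. Compactness of the unitary group then gives the limiting eigenbasis described after that theorem.
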